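\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}{Remark}[subsection]
\numberwithin{equation}{subsection}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\centerline{\Large\bf Reduced Free Products of Unital AH Algebras}
\vspace{0.3cm}
\centerline{\Large\bf and an Approximate Toeplitz Relation}
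\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} We give a short proof of the theorem of
Hadwin, Li, Shen and Wang that reduced free products of unital
separable AH algebras with respect to faithful traces are MF
algebras. The proof does not assume the theorem of Haagerup and
Thorbj{\o}rnsen or any other strong convergence result. We write a
Gaussian Hermitian matrix as $L+L^*$, check that $L^*bL$ is close to
$\tr(b)$ on polynomials of low degree, and apply the universal
property of a Toeplitz algebra. We also determine, for two factors,
when the Brown--Douglas--Fillmore extension semigroup of such a free
product is a group.

\vspace{0.2cm}
\noindent\textbf{Keywords:} MF algebras, reduced free products,
Toeplitz algebras, BDF semigroups

\vspace{0.2cm}
\noindent\textbf{2020 Mathematics Subject Classification:} Primary
46L54, Secondary 46L05, 60B20

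\section{Introduction}

Brown, Douglas and Fillmore \cite{BDF} organized the extensions of a
unital separable C$^*$-algebra $\A$ by the compact operators into a
semigroup $\Ext(\A)$. It is a group when $\A$ is nuclear \cite{CE},
but not in general \cite{An}. Haagerup and Thorbj{\o}rnsen \cite{HT}
showed that it is not a group for $C_r^*(F_2)$. Their main step was
to prove that independent Gaussian matrices converge strongly to a
free semicircular family. This implies that $C_r^*(F_2)$ is an MF
algebra in the sense of Blackadar and Kirchberg \cite{BK}.

Hadwin, Li, Shen and Wang extended these conclusions to reduced free
products. Their central result \cite[Theorems 3.3.3 and 3.4.1]{HLSW}
is the following, which we prove anew.

\vspace{0.2cm}
\textbf{Theorem 3.3.1:} {\em Let $\A_1,\ldots,\A_n$ be unital
separable AH algebras, or more generally locally subhomogeneous
algebras, with faithful traces $\tau_1,\ldots,\tau_n$. Then
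$(\A_1,\tau_1)*_{red}\cdots*_{red}(\A_n,\tau_n)$ is an MF algebra.}
\vspace{0.2cm}

The proof in \cite{HLSW} starts from \cite{HT} and passes through
crossed products, rational traces and AF algebras. Shorter deductions
are now available. One may quote Male's theorem on Gaussian and
deterministic matrices \cite{Ma}. One may also combine \cite{HT} with
the stability of strong convergence under reduced free products, due
to Skoufranis \cite{Sk} and Pisier \cite{Pis} and given a short proof
by Gao and Kunnawalkam Elayavalli \cite{GK}; see also
\cite[Section 7]{Ro}. In these deductions the hard step, which is the
construction of the matrices, is left to a strong convergence
theorem. The proofs of such theorems rest on linearization and
resolvent estimates \cite{HT,Ma,BBvH}, on interpolation with free
operators \cite{CGP}, or on expansions in $1/N$ and polynomial
inequalities \cite{CGV}.

The proof given here includes the construction of the matrices and
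uses none of these techniques. Multiplication by an $N\times N$
Gaussian Hermitian matrix splits as $L+L^*$, where $L$ is a matrix of
creation operators. One commutation and the Cauchy--Schwarz
inequality give
$$L^*bL=\tr(b)+O(\|b\|\,d/N),\qquad b\in\M_N(\C),$$
on polynomials of degree at most $d$ in the matrix entries. Thus the
defining relation of a Toeplitz algebra holds in the limit on
polynomials of degree $o(N)$. Representations of C$^*$-algebras are
contractive, so we obtain the sharp bound for all noncommutative
polynomials at once. It controls moments up to order about $\sqrt N$,
and these control the operator norm. Apart from elementary facts, the
only result we quote for Theorem 3.3.1 is Pimsner's universal property
\cite{Pim}, which does not concern finite dimensional approximation.

Both halves of this argument have predecessors. The closest is the
work of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang
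\cite{BKNPW}. They bound the norm of a matrix that is linear in
Gaussian variables by writing it as $L+L^*$ and estimating $L^*L$ in
low degree, and Lemma 3.1.1 is a computation of their kind. Related
estimates for $q$-Gaussian variables appear in \cite{CC,Sh2}. The
relation $V^*aV=\tau(a)$ was tied to freeness by Shlyakhtenko
\cite{Sh1}, and Toeplitz algebras were used to control norms in his
appendix to \cite{Ma} and in \cite{Oz,GK}. Our contribution is to apply
the universal property to the Gaussian creation operators themselves,
on the space of sequences of degree $o(N)$. We have not found this step
in the literature.

Our matrices also approximate the trace. This leads to a direct proof
of the following statement, which contains the three theorems on
extension semigroups in \cite[Section 4.2]{HLSW}.

\vspace{0.2cm}
\textbf{Theorem 4.2.1:} {\em Let $\A$ and $\B$ be unital separable
locally subhomogeneous algebras with faithful traces $\tau_1$ and
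$\tau_2$, and suppose that $\dim\A\le\dim\B$. Then
$\Ext\big((\A,\tau_1)*_{red}(\B,\tau_2)\big)$ is a group if and only
if $\dim\A=1$ or $\dim\A=\dim\B=2$.}
\vspace{0.2cm}

Section 2 collects standard material. Section 3 proves Theorem 3.3.1.
Section 4, which is not needed for that proof, treats extension
semigroups.

\section{Notation and Preliminaries}

C$^*$-algebras, their subalgebras and their representations are
unital, and a trace is a tracial state. We write $\M_N=\M_N(\C)$, with
normalized trace $\tr=N^{-1}\Tr$. Inner products on Hilbert spaces are
linear in the first variable.

\subsection{Reduced free products of unital C$^*$-algebras}
Let $\tau_i$ be a faithful trace on $\A_i$, let
$H_i=L^2(\A_i,\tau_i)$, and let $H_i^\circ=H_i\ominus\C\hat 1$. Put
$$\HH=\C\xi\oplus\bigoplus_{m\ge1}\ \bigoplus_{j_1\ne j_2\ne\cdots\ne j_m}
H_{j_1}^\circ\otimes\cdots\otimes H_{j_m}^\circ ,$$
and let $\HH(i)$ be the sum of $\C\xi$ and the summands with
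$j_1\ne i$. There is a natural identification $\HH=H_i\otimes\HH(i)$,
under which $\HH(i)$ is $\hat1\otimes\HH(i)$, and $\A_i$ acts on the
first factor. These actions generate the reduced free product. The
vector $\xi$ defines a faithful trace on it, for which the $\A_i$ are
free. Conversely, free subalgebras of a C$^*$-algebra with a faithful
trace generate a copy of their reduced free product, with the same
trace. See \cite[Chapters 1 and 2]{VDN}.

\subsection{Semicircular elements and the Toeplitz relation}
Let $\sigma$ be the trace on $C[-2,2]$ given by the semicircle law,
and let $s\in C[-2,2]$ be the identity function. For a faithful trace
$\tau$ on $\A$, set
$$\D(\A)=(\A,\tau)*_{red}(C[-2,2],\sigma),$$
and denote its trace again by $\tau$.

We use Pimsner's theorem \cite[Theorem 3.4]{Pim} (see also
\cite[Section 4.6]{BO}) in the following form. {\em Let $E$ be a full
Hilbert $\A$-module with a faithful unital left action of $\A$. Let
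$\mathcal T_E$ be the C$^*$-algebra generated by $\A$ and the creation
operators $T_e$, $e\in E$, on the Fock module
$\bigoplus_{m\ge0}E^{\otimes m}$. If $\pi$ is a representation of $\A$
on $\K$ and $t:E\to B(\K)$ is a linear map with
$t(aeb)=\pi(a)t(e)\pi(b)$ and $t(e)^*t(f)=\pi(\langle e,f\rangle_\A)$,
then $\pi$ extends to a representation of $\mathcal T_E$ that sends
$T_e$ to $t(e)$.} The next lemma is a standard special case; compare
\cite{Sh1}.

\begin{lemma}\label{toeplitz}
Let $\pi$ be a representation of $\A$ on $\K$, and let $W\in B(\K)$
satisfy $W^*\pi(a)W=\tau(a)1$ for all $a\in\A$.
\begin{enumerate}
\item[(i)] $\pi$ extends to a representation $\tilde\pi$ of $\D(\A)$
with $\tilde\pi(s)=W+W^*$.
\item[(ii)] If $\eta\in\K$ satisfies $W^*\pi(a)\eta=0$ and
$\langle\pi(a)\eta,\eta\rangle=\tau(a)$ for all $a\in\A$, then
$\langle\tilde\pi(x)\eta,\eta\rangle=\tau(x)$ for all $x\in\D(\A)$.
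\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the orthonormal basis $\delta_0=\hat1,\delta_1,\ldots$ of
Chebyshev polynomials in $L^2(\sigma)$, the element $s$ acts as
$S+S^*$, where $S$ is the unilateral shift. So $s=V+V^*$ on
$\HH=L^2(\sigma)\otimes\HH(2)$, where $V=S\otimes1$. The range of the
isometry $V$ is spanned by the tensors that begin with some
$\delta_k$, $k\ge1$. If $\tau(a)=0$, then $a$ sends these tensors, and
also $\xi$, into $\HH(2)=\ker V^*$. Hence
$$V^*aV=\tau(a)1,\qquad V^*a\xi=0\qquad(a\in\A).$$
Write $H=L^2(\A,\tau)$. The vectors $a_0Va_1\cdots Va_m\xi$ span a
dense subspace of $\HH$. By the two relations, sending them to
$\hat a_0\otimes\cdots\otimes\hat a_m$ defines a unitary from $\HH$
onto $\bigoplus_{m\ge0}H^{\otimes m}\otimes H$. This space is the Fock
module of $E=H\otimes\A$, with $\A$ acting on the left on $H$, tensored
over $\A$ with the faithful GNS representation. The operator $aVb$
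becomes $T_{\hat a\otimes b}$. Thus $C^*(\A,V)\cong\mathcal T_E$. Apply
Pimsner's theorem with $t(\hat a\otimes b)=\pi(a)W\pi(b)$, and restrict
to $\D(\A)$.

(ii) The relation $V^*aV=\tau(a)1$ reduces any word in $\A,V,V^*$ to a
multiple of one in which every $V$ stands to the left of every $V^*$.
The vector states of $\xi$ and $\eta$ both vanish on such a word if it
contains $V$ or $V^*$, and they agree on $\A$.
\end{proof}

\subsection{MF algebras and matrix models}
For an infinite set $I$ of positive integers, let
$\mathcal Q_I=\prod_{N\in I}\M_N\big/\bigoplus_{N\in I}\M_N$. A
separable C$^*$-algebra is an {\em MF algebra} if it embeds into some
$\mathcal Q_I$. Limits in $N$ are taken along $I$.

\begin{definition}
A {\em matrix model} of $(\A,\tau)$ is a unital $*$-homomorphism
$\rho:\A\to\mathcal Q_I$ such that $\tr(a_N)\to\tau(a)$ whenever
$(a_N)$ represents $\rho(a)$.
\end{definition}

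If $\tau$ is faithful, a matrix model is injective, because
$\rho(a)=0$ forces $\tau(a^*a)=0$.

\subsection{Gaussian integration by parts}
Let $G=(G_{jk})$ be a random Hermitian $N\times N$ matrix with density
proportional to $\exp(-\frac12\Tr G^2)$. Let $\mathcal P_N$ be the
space of complex polynomials in the $N^2$ variables $G_{jk}$, with inner
product $\E(f\bar h)$ and norm $\|\cdot\|_2$. Let
$\partial_{jk}=\partial/\partial G_{jk}$. We have
$\overline{G_{jk}}=G_{kj}$, and integration by parts gives
$\E(\partial_{jk}f)=\E(G_{kj}f)$. So the adjoint of $\partial_{jk}$ on
$\mathcal P_N$ is $\partial_{jk}^*=G_{jk}-\partial_{kj}$, and
\begin{equation}\label{ccr}
G_{jk}=\partial_{jk}^*+\partial_{kj},\qquad
\partial_{jk}\partial_{lm}^*=\delta_{jl}\delta_{km}+\partial_{lm}^*\partial_{jk}.
\end{equation}
The symmetric operator $\sum_{j,k}\partial_{jk}^*\partial_{jk}$ sends a
monomial of degree $m$ to $m$ times itself plus terms of lower degree.
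On the polynomials of degree at most $d$ its eigenvalues are therefore
$0,1,\ldots,d$, and its kernel consists of the constants. Hence
\begin{equation}\label{number}
\|f-\E f\|_2^2\ \le\ \sum_{j,k}\|\partial_{jk}f\|_2^2\ \le\ d\,\|f\|_2^2
\qquad(\deg f\le d).
\end{equation}

\section{Reduced Free Products of AH Algebras}

We first show that a matrix model of $\A$, together with a Gaussian
matrix, gives a matrix model of $\D(\A)$. We then place the reduced
free product inside an algebra of this form.

\subsection{An approximate Toeplitz relation}
Let $\K_N$ be the space of $N\times N$ matrices over $\mathcal P_N$,
with inner product $\langle f,h\rangle=\E\tr(h^*f)$ and norm
$\|\cdot\|_2$. The degree of a matrix is the largest degree of its
entries. The algebra $\M_N$ and the random matrix $X_N=N^{-1/2}G$ act
on $\K_N$ by left multiplication. So does the matrix of operators
$$L_N=N^{-1/2}\,[\partial_{jk}^*]_{j,k},\qquad\text{whose adjoint is}\qquad
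L_N^*=N^{-1/2}\,[\partial_{kj}]_{j,k}.$$
By \eqref{ccr}, $X_N=L_N+L_N^*$. The operator $L_N$ raises degrees by
at most one, while $L_N^*$ does not raise degrees and annihilates
constant matrices.

\begin{lemma}\label{key}
If $b\in\M_N$ and $f,h\in\K_N$ have degree at most $d$, then
$$\big|\langle bL_Nf,L_Nh\rangle-\tr(b)\langle f,h\rangle\big|
\le\frac dN\,\|b\|\,\|f\|_2\|h\|_2 .$$
\end{lemma}

\begin{proof}
The operators act on each column separately. By the Cauchy--Schwarz
inequality it is enough to treat single columns $f=(f_m)$ and $h=(h_k)$,
with $\langle f,h\rangle=\sum_k\langle f_k,h_k\rangle$. By \eqref{ccr},
\begin{align*}
\langle bL_Nf,L_Nh\rangle
&=\frac1N\sum_{j,k,l,m}b_{jl}\langle\partial_{lm}^*f_m,\partial_{jk}^*h_k\rangle\\
&=\tr(b)\langle f,h\rangle+\frac1N\sum_{k,m}\sum_{j,l}
b_{jl}\langle\partial_{jk}f_m,\partial_{lm}h_k\rangle .
\end{align*}
The transpose of $b$ has norm $\|b\|$. So for fixed $k$ and $m$ the
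inner sum has modulus at most
$$\|b\|\Big(\sum_j\|\partial_{jk}f_m\|_2^2\Big)^{1/2}
\Big(\sum_l\|\partial_{lm}h_k\|_2^2\Big)^{1/2}.$$
By the Cauchy--Schwarz inequality and \eqref{number}, the sum of these
numbers over $k$ and $m$ is at most $d\,\|b\|\,\|f\|_2\|h\|_2$.
\end{proof}

\subsection{Reduced free products with a semicircular element}
In this subsection $\A$ is separable, $\tau$ is a faithful trace, and
$\rho:\A\to\mathcal Q_I$ is a matrix model. Choose self-adjoint
generators $a_1,a_2,\ldots$ of $\A$ and self-adjoint representatives
$(a_{i,N})_N$ of $\rho(a_i)$. Take the matrices $X_N$ on one
probability space. For a noncommutative polynomial $P$ in self-adjoint
variables $x_0,x_1,\ldots$, put
$$P_\infty=P(s,a_1,a_2,\ldots)\in\D(\A),\qquad
P_N=P(X_N,a_{1,N},a_{2,N},\ldots)\in\K_N,$$
$$c_N(P)=\max\big\{\|P_Nf\|_2:\ f\in\K_N,\ \|f\|_2=1,\ \deg f\le\sqrt N\big\}.$$

\begin{lemma}\label{limit}
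$\limsup_N c_N(P)\le\|P_\infty\|$ and $\lim_N\E\tr P_N=\tau(P_\infty)$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\omega$ on $I$. Consider the sequences $(f_N)$
with
$$f_N\in\K_N,\qquad \sup_N\|f_N\|_2<\infty,\qquad \deg f_N=o(N).$$
Let $\K$ be the Hilbert space obtained from them by separation and
completion for the form $\lim_\omega\langle f_N,h_N\rangle$. Lemma
\ref{key} with $b=1$ gives
$$\|L_Nf\|_2^2\le(1+\deg f/N)\|f\|_2^2 .$$
The same bound holds for $L_N^*$, because
$\|L_N^*f\|_2^2=\langle L_NL_N^*f,f\rangle$ and $\deg L_N^*f\le\deg f$.
Thus $(L_N)$ and $(L_N^*)$ preserve our space of sequences, and define
mutually adjoint contractions $W$ and $W^*$ on $\K$. Left multiplication
by representatives of $\rho(a)$ defines a representation $\pi$ of $\A$
on $\K$. Lemma \ref{key} now says that
$$W^*\pi(a)W=\tau(a)1\qquad(a\in\A).$$
The sequence $\eta$ of identity matrices satisfies $W^*\pi(a)\eta=0$ and
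$\langle\pi(a)\eta,\eta\rangle=\tau(a)$. So both parts of Lemma
\ref{toeplitz} apply, and $\tilde\pi(P_\infty)(f_N)=(P_Nf_N)$.

Taking $f_N$ to attain the maximum $c_N(P)$, we get
$\lim_\omega c_N(P)\le\|\tilde\pi(P_\infty)\|\le\|P_\infty\|$. Taking
$(f_N)=\eta$, we get $\lim_\omega\E\tr P_N=\tau(P_\infty)$. Since
$\omega$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{semi}
For every $P$, almost surely,
\begin{equation}\label{as}
\limsup_N\|P_N\|\le\|P_\infty\|\qquad\text{and}\qquad
\lim_N\tr P_N=\tau(P_\infty).
\end{equation}
Consequently $(\D(\A),\tau)$ has a matrix model.
\end{proposition}

\begin{proof}
For the first assertion we may replace $P$ by $P^*P$, and so assume that
$P$ is self-adjoint. Let $r\ge1$ bound the degree of $P$, and let
$k=\lfloor\sqrt N/r\rfloor$. The matrices $1,P_N,\ldots,P_N^k$ have
degree at most $\sqrt N$, so $\|P_N^k\|_2\le c_N(P)^k$. Therefore
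$$\E\|P_N\|^{2k}\le\E\Tr P_N^{2k}=N\|P_N^k\|_2^2\le N\,c_N(P)^{2k}.$$
Let $\|P_\infty\|<c'<c$. By Lemma \ref{limit} and Markov's inequality,
the probability that $\|P_N\|>c$ is at most $N(c'/c)^{2k}$ for large
$N$. These numbers are summable, and the Borel--Cantelli lemma gives
the first assertion.

For the second, let $Q$ be the cyclic derivative of $P$ in $x_0$. For a
monomial $P$, this is the sum of $vu$ over the factorizations
$P=ux_0v$. Then $\partial_{jl}\tr P_N=N^{-3/2}(Q_N)_{lj}$. By
\eqref{number}, and Lemma \ref{limit} applied to $Q^*Q$,
$$\E\,|\tr P_N-\E\tr P_N|^2\le N^{-2}\,\E\tr(Q_N^*Q_N)=O(N^{-2}).$$
This is summable, so $\tr P_N-\E\tr P_N\to0$ almost surely. Lemma
\ref{limit} identifies the limit.

Finally, fix a sample point at which \eqref{as} holds for the countably
many $P$ with coefficients in $\mathbb Q+i\mathbb Q$. The map
$P_\infty\mapsto[(P_N)]\in\mathcal Q_I$ is well defined and contractive
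on a dense $*$-subring of $\D(\A)$. Its continuous extension is a
matrix model.
\end{proof}

\subsection{Reduced free products of unital AH and ASH algebras}
A C$^*$-algebra is {\em subhomogeneous} if its irreducible
representations have bounded finite dimension. It is {\em locally
subhomogeneous} if every finite subset can be approximated arbitrarily
well from a subhomogeneous subalgebra. AH algebras are inductive limits
of finite direct sums of algebras $\M_k\otimes C(X)$, and ASH algebras
are inductive limits of subhomogeneous algebras. Quotients and minimal
tensor products of subhomogeneous algebras are subhomogeneous. Hence AH
and ASH algebras are locally subhomogeneous, and this class is closed
under minimal tensor products.

\begin{lemma}\label{model}
If $\A$ is separable and locally subhomogeneous, then $(\A,\tau)$ has a
matrix model for every trace $\tau$.
\end{lemma}

\begin{proof}
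An extreme trace on a subhomogeneous algebra generates a factor in its
GNS representation, and this factor is a matrix algebra. So the trace
has the form $\tr\circ\pi$ with $\pi$ finite dimensional. Rational
convex combinations of such traces have the same form, by taking direct
sums with multiplicities. By the Krein--Milman theorem they are
weak$^*$ dense in the set of all traces.

Let $a_1,a_2,\ldots$ be dense in $\A$. For each $m$ choose a
subhomogeneous subalgebra $\B_m$, elements $b_{i,m}\in\B_m$, and a
representation $\pi_m:\B_m\to\M_{N_m}$ such that
$$\|a_i-b_{i,m}\|<1/m,\qquad|\tr\pi_m(b_{i,m})-\tau(b_{i,m})|<1/m
\qquad(i\le m).$$
Passing to multiples of $\pi_m$, we may assume $N_1<N_2<\cdots$. Every
$a\in\A$ is the limit of a sequence $b_m\in\B_m$, and
$\rho(a)=[(\pi_m(b_m))]$ does not depend on the choice of this
sequence. So $\rho$ is a unital $*$-homomorphism. The condition on
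traces holds for each $a_i$, and hence on $\A$.
\end{proof}

The last step is the reduction used in \cite[Theorem 3.3.3]{HLSW}.

\begin{theorem}\label{main}
Let $\A_1,\ldots,\A_n$ be unital separable locally subhomogeneous
algebras, for instance AH or ASH algebras, with faithful traces
$\tau_1,\ldots,\tau_n$. Then
$$(\A_1,\tau_1)*_{red}\cdots*_{red}(\A_n,\tau_n),$$
with its free product trace, has a matrix model. In particular, it is
an MF algebra.
\end{theorem}

\begin{proof}
Let $\A=\A_1\otimes_{min}\cdots\otimes_{min}\A_n$, with the faithful
trace $\tau=\tau_1\otimes\cdots\otimes\tau_n$. By Lemma \ref{model} and
Proposition \ref{semi}, $(\D(\A),\tau)$ has a matrix model.

Let $F$ be the distribution function of the semicircle law, and put
$u=\exp(2\pi iF(s))$. This unitary is free from $\A$, and $\tau(u^k)=0$
for $k\ne0$. It follows that the subalgebras $u^j\A_ju^{-j}$,
$1\le j\le n$, are free. They generate a copy of the reduced free
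product inside $\D(\A)$, and we restrict the matrix model to it. The
restriction is injective because the trace is faithful.
\end{proof}

\begin{remark}
The case $\A_j=C(\mathbb T)$ is the theorem of \cite{HT} that
$C_r^*(F_n)$ is MF. Since a matrix model of $\D(\A)$ is isometric,
Proposition \ref{semi} is a form of the theorem of \cite{Ma}. Neither
result was used above.
\end{remark}

\section{BDF Extension Semigroups of Reduced Free Products}

Theorem \ref{main} controls the trace as well as the norm. We can
therefore replace the study of quasidiagonality in \cite{HLSW} by the
non-amenability of one trace. This way of producing non-invertible
extensions is known; see \cite{Br}.

\subsection{Non-amenability of the free product trace}
The next argument is modeled on the paradoxical decomposition of a free
group. The projections $r$ and $r'$ in it remove the finite dimensional
summands described by Dykema \cite{Dy}.

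\begin{proposition}\label{nonamen}
Let $\D=(\A,\tau_1)*_{red}(\B,\tau_2)\subseteq B(\HH)$, where the
traces are faithful, $\dim\A\ge2$ and $\dim\B\ge3$. Let $\R$ be a von
Neumann algebra with a faithful normal trace $\tau$. Then no unital
completely positive map $\theta:B(\HH)\to\R$ restricts to a
trace-preserving $*$-homomorphism on $\D$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ does, and identify $\D$ with $\theta(\D)$. Then
$\theta$ is a $\D$-bimodule map, and the weak closures $\A''$ and $\B''$
in $\R$ are free. Let $e_i$ be the projection onto $\HH(i)$, and put
$x=\theta(e_1)$ and $y=\theta(e_2)$. Since $e_1+e_2\ge1$, we have
$x+y\ge1$. We shall find a state $\phi$ with $\phi(x+y)<1$.

For $a\in\A$ we have $e_1a^*ae_1=\tau(a^*a)e_1$, so
$ae_1a^*\le\tau(a^*a)1$ and $axa^*\le\tau(a^*a)1$. By Kaplansky's
density theorem the last inequality holds for $a\in\A''$. The same
applies to $y$ and $\B''$. Thus, for projections $p\in\A''$ and
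$q\in\B''$,
\begin{equation}\label{corner}
pxp\le\tau(p)p,\qquad qyq\le\tau(q)q .
\end{equation}

Fix a projection $p\in\A''$ with $0<\alpha=\tau(p)<1$. If $\B''$
contains three nonzero projections $q_1,q_2,q_3$ with sum $1$, let
$\B_0$ be their span. Otherwise $\B''=\B\cong\M_2$, and we let
$\B_0=\B$. Let $r\le p$ and $r'\le1-p$ be the largest projections of
$\R$ under $p$ and $1-p$ that commute with $\B_0$. Put $z=1-r-r'$. Then
$z$ commutes with $p$ and $\B_0$, and
\begin{equation}\label{none}
\text{no nonzero projection under $zp$ or $z(1-p)$ commutes with $\B_0$.}
\end{equation}
Moreover $z\ne0$. Otherwise $p=r$ commutes with $\B_0$, and for a
nonzero $b\in\B_0$ of trace zero, freeness gives
$$0=\tau\big((p-\alpha)b(p-\alpha)b^*\big)=\tau\big((p-\alpha)^2\big)\tau(bb^*)>0 .$$

Let $\phi=\tau(z\,\cdot\,)/\tau(z)$. This state contains $p$ and $\B_0$
in its centralizer. Put $t=\phi(p)$ and $m=\min\{t,1-t\}$. We claim that
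\begin{equation}\label{ybound}
\phi(y)\le m\qquad\text{and}\qquad\phi(y)<1/2 .
\end{equation}

Suppose first that $\B_0$ is spanned by the $q_j$. Any projection under
$q_j$ commutes with $\B_0$, so $zq_j\wedge zp=0$ by \eqref{none}. Hence
$\phi(q_j)\le1-t$, and likewise $\phi(q_j)\le t$. By \eqref{corner},
$\phi(y)\le\sum_j\tau(q_j)\phi(q_j)$. The three numbers $\phi(q_j)$ are
at most $m\le1/2$ and have sum $1$, so they are not all $1/2$. This
gives \eqref{ybound}.

Suppose next that $\B_0=\M_2$. The identity and the Pauli matrices form
an orthonormal basis $u_1,\ldots,u_4$ of $L^2(\B,\tau_2)$. So
$\sum_ku_ke_2u_k^*=1$, and $\phi(y)=1/4$. The $u_k$ form a group modulo
scalars, so $\bigwedge_ku_kzpu_k^*$ commutes with $\B_0$ and is zero by
\eqref{none}. Thus $z=\bigvee_ku_kz(1-p)u_k^*$, and $1\le4(1-t)$.
Likewise $1\le4t$, and \eqref{ybound} holds again.

Finally, \eqref{corner} gives $\phi(x)\le\alpha t+(1-\alpha)(1-t)$. If
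$t\ne1/2$ this is less than $1-m$, and if $t=1/2$ it equals $1/2$. In
both cases \eqref{ybound} yields $\phi(x+y)<1$, a contradiction.
\end{proof}

\subsection{BDF extension semigroups of reduced free products of AH algebras}
For a separable C$^*$-algebra $\D$, the elements of $\Ext(\D)$ are the
unitary equivalence classes of unital embeddings of $\D$ into the Calkin
algebra. A class is invertible exactly when the embedding has a unital
completely positive lifting \cite{Ar}. Such a lifting always exists if
$\D$ is nuclear \cite{CE}.

\begin{theorem}\label{ext}
Let $\A$ and $\B$ be unital separable locally subhomogeneous algebras
with faithful traces $\tau_1$ and $\tau_2$, and suppose that
$\dim\A\le\dim\B$. Let $\D=(\A,\tau_1)*_{red}(\B,\tau_2)$. Then
$\Ext(\D)$ is a group if and only if $\dim\A=1$ or $\dim\A=\dim\B=2$.
\end{theorem}

\begin{proof}
If $\dim\A=1$, then $\D=\B$. If both dimensions are $2$, then $\D$ is
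generated by two projections and is subhomogeneous. In both cases $\D$
is nuclear, so $\Ext(\D)$ is a group.

Otherwise $\dim\A\ge2$ and $\dim\B\ge3$. Theorem \ref{main} gives an
injective matrix model $\rho:\D\to\mathcal Q_I$, and $\mathcal Q_I$
lies in the Calkin algebra of $\bigoplus_{N\in I}\C^N$. Suppose that
$\Ext(\D)$ is a group. Then $\rho$ has a unital completely positive
lifting, and compressing to the diagonal blocks gives one with values
in $\prod_{N\in I}\M_N$. Extend it to $B(\HH)$ by Arveson's extension
theorem, and compose with the quotient map onto a tracial ultraproduct
$\R$ of the $\M_N$. The resulting map restricts to a trace-preserving
$*$-homomorphism on $\D$. This contradicts Proposition \ref{nonamen}.
\end{proof}

We recover \cite[Theorems 4.2.1--4.2.3]{HLSW}.

\begin{corollary}
Let $\A$ and $\B$ be unital separable AH or ASH algebras with faithful
traces $\tau_1$ and $\tau_2$. Then
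$\Ext\big((\A,\tau_1)*_{red}(\B,\tau_2)\big)$ is not a group in each of
the following cases.
\begin{enumerate}
\item[(i)] (Avitzour's condition.) There are unitaries $u\in\A$ and
$v,w\in\B$ with $\tau_1(u)=\tau_2(v)=\tau_2(w)=\tau_2(w^*v)=0$.
\item[(ii)] $\B\ne\C$, and $\A$ is partially diffuse: it contains a
nonzero partial isometry $v$ with $vv^*=v^*v$ and $\tau_1(v^k)=0$ for
all $k\ge1$.
\item[(iii)] $\dim\A\ge2$ and $\dim\B\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the sets $\{1,u\}$ and $\{1,v,w\}$ are orthonormal. In (ii), the
powers of $v$ are nonzero and orthogonal, so $\dim\A=\infty$. Thus in
every case one algebra has dimension at least $2$ and the other at least
$3$, and Theorem \ref{ext} applies.
\end{proof}

\end{document}
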